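\documentclass[aps,pra,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\cal C}}
\newcommand{\N}{{\cal N}}
\begin{document}

\title{The ultimate linewidth of an interacting atom laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how narrow the line of a single-mode atom laser with linear
output coupling can be made by the choice of its pump, at a fixed elastic
collision constant $V$. For memoryless one-atom gain we find the asymptotically
exact optimum, with a bound valid for all gain operators and a gain that attains
it. At flux $\N$ the optimum crosses over from the collision-free quantum limit
to $3\cdot4^{-1/3}V^{4/3}\N^{-1/3}$. This lies below the linewidth $2V$ obtained
with measurement and feedback, and it decreases with the atom number. For a pump
that injects one atom at each tick of a clock, the least possible collisional
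broadening is $V^2/3\N$.
\end{abstract}
\pacs{03.75.Pp, 42.50.Lc, 42.55.Ah}
\maketitle

\section{Introduction}

The line of an optical laser narrows as its mode fills up. For a mode with
damping rate $\kappa$ and $\mu$ quanta the standard linewidth is $\kappa/2\mu$,
and a gain without stimulated emission lowers it to $\kappa/4\mu$ \cite{Wis99}.
Nonlinear output couplers and composite sources allow much narrower lines
\cite{Liu21,Bak21,Ost25,Ost26,Som26}. These results concern quanta that do not
collide.

In an atom laser, elastic collisions add an energy $\hbar Va^{\dagger2}a^2$,
which converts number noise into frequency noise. The effect resembles the
amplitude-phase coupling of semiconductor lasers \cite{Hen82}. For the binary
collision atom laser \cite{Guz96,Wis96,Hol96}, Zobay and Meystre \cite{Zob98}
and Goldstein, Moore, Zobay, and Meystre \cite{Gol98} found a linewidth that
{\em grows} with the atom number, first as $V^2\mu$ and, for stronger
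collisions, as $V\sqrt\mu$. Wiseman and Thomsen \cite{Wis01,Tho02} then showed
that a nondemolition measurement of the atom number, followed by feedback,
reduces the linewidth to
\begin{equation}
\ell_{\rm fb}=\frac{\kappa}{2\mu}\left(\chi+\frac34\right)\simeq2V ,
\qquad \chi=\frac{4\mu V}{\kappa}\gg1,
\label{fb}
\end{equation}
at unit detection efficiency. Later studies have addressed multimode and thermal
effects \cite{Joh07,Lee15}. To our knowledge Eq.~(\ref{fb}) remains the best
published linewidth for the pumped single-mode problem, and the optimum over
gain mechanisms has not been determined.

We show here that a suitable pump does much better than Eq.~(\ref{fb}), with no
measurement, and we find the optimum in two classes of pumps. If atoms are added
one at a time by a reservoir without memory, the smallest linewidth is
\begin{equation}
\ell_*=\frac{\kappa}{4\mu}\min_{u>0}\left[1+(u-1)^2+\frac{\chi^2}{2\mu u}\right].
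\label{lstar}
\end{equation}
If they are added at regular intervals, by a pump that may have any memory, it is
\begin{equation}
\ell_c=\frac{\kappa}{4\mu}\left[1+\frac{\chi^2}{12\mu^2}\right].
\label{lc}
\end{equation}
Both formulas are asymptotically exact at large $\mu$, the first for
$\chi\ll\mu^2$ and the second for $\chi\ll\mu^{3/2}$. With feedback, collisions
dominate the linewidth once $\chi$ exceeds unity. Equations (\ref{lstar}) and
(\ref{lc}) move this threshold to $\chi\sim\sqrt\mu$ and $\chi\sim\mu$.

Some of the ingredients are known. Number-dependent phase shifts have been used
to undo Kerr evolution in superconducting cavities \cite{Hee15}, and it is well
understood that loss turns a Kerr nonlinearity into irreversible dephasing
\cite{Mil86,Zha21}. Regular pumping comes from the theory of sub-Poissonian
lasers \cite{Gol84,Haa89}. The phase noise caused by number-dependent gain
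amplitudes was evaluated, for $V=0$ and in a linearized theory, in
Ref.~\cite{Ost25}. Our contribution consists of the two limits, the proofs that
they cannot be passed, and the pumps that reach them. No linearization is
assumed.

Section II introduces the model, states the result for memoryless gain
precisely, and reduces it to an inequality for a quadratic form. Section III
proves that inequality, and Sec.~IV constructs the optimal gain. The clocked
pump is treated in Sec.~V, and Sec.~VI contains an outlook.

\section{The role of the gain}

Consider a single matter-wave mode with the master equation
\begin{equation}
\dot\rho=-iV[a^{\dagger2}a^2,\rho]+\kappa{\cal D}[a]\rho
+\sum_j{\cal D}[G_j]\rho+\sum_j{\cal D}[h_j(a^\dagger a)]\rho ,
\qquad G_j=\sum_ng_{jn}|n+1\rangle\langle n| ,
\label{me}
\end{equation}
where ${\cal D}[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. The
constant $V$ is the $V_{0000}$ of Ref.~\cite{Gol98}. We take $V\ge0$, since
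complex conjugation reverses its sign. The complex gain amplitudes $g_{jn}$ and
the real dephasing functions $h_j$ are arbitrary. We write
\begin{equation}
\beta_n=\Big(\sum_j|g_{jn}|^2\Big)^{1/2},\qquad l_n=\sqrt{\kappa n},
\end{equation}
and suppose only that the gain shuts off at some atom number $M$, the first with
$\beta_M=0$. No bound below depends on $M$. The stationary populations of the
states $0\le n\le M$ obey $\beta_n^2p_n=l_{n+1}^2p_{n+1}$.

The beam has flux $\N=\kappa\langle n\rangle$ and spectrum
\begin{equation}
S(\omega)=2\kappa\,{\rm Re}\int_0^\infty dt\,e^{-i\omega t}
\langle a^\dagger(t)a(0)\rangle .
\end{equation}
Following Ref.~\cite{Bak21}, we call $\C=\max_\omega S(\omega)$ the coherence
and $\ell=4\N/\C$ the linewidth. For a Lorentzian, $\ell$ is the full width at
half maximum. The linewidth defined in Ref.~\cite{Wis01} from the integral of
$|g^{(1)}|$ never exceeds $\ell$, so that upper bounds on $\ell$ also apply to it.

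For $x>0$ define
\begin{equation}
\C_*(x)=\frac{16x^2}{F(y)},\qquad y=\frac{8V^2x}{\kappa^2},\qquad
F(y)=\min_{u>0}\left[1+(u-1)^2+\frac yu\right].
\label{cstar}
\end{equation}
Our result for memoryless gain has two parts.

(i) {\em For each $\epsilon>0$ there is a constant $B$, depending only on
$\epsilon$, such that every laser (\ref{me}) with $\langle n^2\rangle\le\mu^2$
satisfies}
\begin{equation}
\C\le(1+\epsilon)\,\C_*(\mu)+B .
\label{upper}
\end{equation}

(ii) {\em Whenever the parameters vary so that $\C_*(\mu)\to\infty$, there are
lasers (\ref{me}) with one gain operator, $\langle n^2\rangle\le\mu^2$,
$\langle n\rangle=\mu-O(1)$, and $\C=[1+o(1)]\,\C_*(\mu)$.}

The condition $\C_*\to\infty$ means $\mu\to\infty$ and $V/\kappa\mu\to0$. For
lasers with $\langle n\rangle/\mu\to1$, statements (i) and (ii) say that the
minimum linewidth is asymptotic to $4\kappa\mu/\C_*(\mu)$, which is
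Eq.~(\ref{lstar}).

We need a few properties of $\C_*$. The minimizer in Eq.~(\ref{cstar}) is the
root $u\ge1$ of $y=2u^2(u-1)$, and $F=3u^2-4u+2$ lies between $u^2$ and $3u^2$.
In terms of $s=s(x)=x/u\le x$, which will be the optimal number variance,
\begin{equation}
\frac{16}{3}s^2\le\C_*(x)\le16s^2,\qquad
\left(\frac{V}{\kappa x}\right)^2=\frac{1-1/u}{4s^3}.
\label{prop}
\end{equation}
Since $F'=1/u$, the ratio $\C_*/x^2$ is nonincreasing and
$d\C_*/d(x^2)=16(2u^2-3u+2)/F^2>0$. The $u$ derivative of this expression has the
sign of $-(12t^3+9t^2+10t+3)$, with $t=u-1\ge0$. Hence $\C_*$ is an increasing,
concave function of $x^2$.

The spectrum is determined by the elements $c_n=\langle n|X|n+1\rangle$,
$0\le n<M$, of an operator $X$ that evolves under Eq.~(\ref{me}) from
$X(0)=a\rho$. They satisfy
\begin{equation}
\dot c_n=(2iVn-R_n-\Gamma_n)c_n+\theta_{n-1}\beta_{n-1}\beta_nc_{n-1}
+l_{n+1}l_{n+2}c_{n+1},
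\label{cdot}
\end{equation}
where $R_n=\frac12(\beta_n^2+\beta_{n+1}^2+l_n^2+l_{n+1}^2)$. The rate
$\Gamma_n\ge0$ comes from the dephasing terms, and
$\theta_n\beta_n\beta_{n+1}=\sum_jg_{jn}g^*_{j,n+1}$, so that $|\theta_n|\le1$.
Dividing $c_n$ by $\sqrt{\pi_n}$, where $\pi_n=\sqrt{p_np_{n+1}}$, gives
\begin{equation}
S(\omega)=2\kappa\,{\rm Re}\;w^TA^{-1}v,\qquad
w_n=\sqrt{(n+1)\pi_n},\qquad v_n=w_n\sqrt{p_{n+1}/p_n}.
\label{res}
\end{equation}
The matrix $A$ is tridiagonal, with
\begin{equation}
A_{nn}=R_n+\Gamma_n-i\delta_n,\qquad A_{n,n+1}=-t_n,\qquad
A_{n+1,n}=-\theta_nt_n ,
\end{equation}
where $\delta_n=2Vn-\omega$ and $t_n=(\beta_n\beta_{n+1}l_{n+1}l_{n+2})^{1/2}$.

Let $K$ be the real symmetric matrix with diagonal elements
$(R_n^2+\delta_n^2)^{1/2}$ and off-diagonal elements $-t_n$. For a real sequence
$f$, extended by zero, put
\begin{equation}
T_n=\sqrt{\beta_n\beta_{n+1}}\,f_n,\qquad U_n=r_nf_n,\qquad r_n=\sqrt{l_nl_{n+1}},
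\end{equation}
and write $\Delta\beta_n=\beta_{n+1}-\beta_n$, and likewise for other sequences.
Then $t_nf_nf_{n+1}=T_nU_{n+1}$ and
\begin{equation}
R_nf_n^2=\tfrac12\left[(\Delta\beta_n)^2+(\Delta l_n)^2\right]f_n^2+T_n^2+U_n^2 .
\label{Rid}
\end{equation}
The quadratic form of $K$ is therefore $Q=Q_0+Q_V$, with
\begin{align}
Q_0(f)&=\sum_n\left\{\tfrac12\left[(\Delta\beta_n)^2+(\Delta l_n)^2\right]f_n^2
+(T_n-U_{n+1})^2\right\},\label{Q0}\\
Q_V(f)&=\sum_n\left(\sqrt{R_n^2+\delta_n^2}-R_n\right)f_n^2 .
\end{align}
In particular $K$ is positive definite. Also
${\rm Re}\,f^\dagger Af\ge Q_0(|f|)$, so the time integral leading to
Eq.~(\ref{res}) converges. We expand $A^{-1}$ in powers of its off-diagonal part
and replace each term by its modulus. The result is dominated by the
corresponding convergent series for $K^{-1}$, whose terms are nonnegative. Thus
\begin{equation}
S(\omega)\le2\kappa\,w^TK^{-1}v .
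\label{dom}
\end{equation}
This step disposes of all the phases of the gain. Its amplitudes are dealt with
next.

\section{Memoryless gain: the limit to the coherence}

Throughout this section we label the sites by $x=n+1$. We shall prove that for
each $\epsilon>0$ there is a $B$ such that
\begin{equation}
Q(f)\ge\sum_n\frac{2\kappa x}{\Lambda(x)}f_n^2,\qquad
\Lambda(x)=(1+\epsilon)\C_*(x)+B,
\label{hardy}
\end{equation}
for all $\kappa$, $V$, $\omega$, and all sequences $\beta_n\ge0$. Since
$Q(f)\ge Q(|f|)$, we may take $f\ge0$. It suffices to obtain $1+O(\epsilon)$ in
place of $1+\epsilon$. We choose in turn a small $\eta\le\epsilon<1/4$, a large
$s_0$, and $B$. In steps ({\it b}) to ({\it d}), the constants in $O(\cdot)$ may
depend on $\epsilon$, except in $O(\epsilon)$ itself.

Two elementary facts are used repeatedly. First, the sequences
\begin{equation}
E_n=\beta_nf_n-U_{n+1},\qquad E'_n=\beta_nf_{n-1}-U_n
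\end{equation}
satisfy
\begin{equation}
\|E\|^2\le3Q_0,\qquad\|E'\|^2\le3Q_0 ,
\label{E}
\end{equation}
because $\sqrt{\beta_n\beta_{n+1}}$ is within $|\Delta\beta_n|$ of both
$\beta_n$ and $\beta_{n+1}$. Second, for every real $k$,
\begin{equation}
\sqrt{R^2+\delta^2}-R\ge\frac{\delta^2}{2R+|\delta|}
\ge2k|\delta|-k^2(2R+|\delta|).
\label{dual}
\end{equation}

({\it a}) {\em Two rough bounds.} Keeping only the output-coupling term of
Eq.~(\ref{Q0}), we have
\begin{equation}
Q\ge\sum_n\frac{2\kappa x}{16x^2}f_n^2 .
\label{rough1}
\end{equation}
For $V=0$ this already proves Eq.~(\ref{hardy}). Let $V>0$, and define $x_0$ by
$\delta_n=2V(x-x_0)$. The second bound is
\begin{equation}
Z\equiv\sum_n\kappa x\,z_n^2f_n^2=O(Q),\qquad
z_n=\min\left(1,\frac{|\delta_n|+V}{\kappa x}\right),
\label{rough2}
\end{equation}
with an absolute constant.

To prove it, note that neighboring $z_n$ differ by a factor of at most 6, and
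that at most one site has $|\delta_n|<V$. Let $Z'$ be the sum $Z$ without that
site. At that site, either $\beta_n\ge l_{n+1}$ and
$l_{n+1}f_n\le U_{n+1}+|E_n|$, or $\beta_n<l_{n+1}$ and
$U_n\le l_{n+1}f_{n-1}+|E'_n|$. If $n=0$ we use Eq.~(\ref{rough1}) instead. In
each case $Z=O(Z'+Q)$. At all other sites we apply Eq.~(\ref{dual}) with
$k=cz_n$, $0<c<1$, and use $|\delta_n|\ge\kappa xz_n/2$. Equation (\ref{Rid})
gives $\sum z_n^2R_nf_n^2=O(Q+Z)$, so that
\begin{equation}
Q\ge\tfrac12cZ'-c^2\,O(Q+Z').
\end{equation}
A small absolute value of $c$ yields $Z'=O(Q)$, and Eq.~(\ref{rough2}) follows.

({\it b}) {\em Ordinary sites.} Call a site ordinary if $y(x)\le\epsilon$, or
$s(x)\le s_0$, or $|x-x_0|\ge\eta x/2$. Suppose that $f$ is supported on ordinary
sites. We apply Eq.~(\ref{rough1}) to $(1-\epsilon)Q$ and Eq.~(\ref{rough2}) to
$\epsilon Q$. At each site we may then take for $\Lambda$ the smaller of
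$16x^2/(1-\epsilon)$ and $O(z_n^{-2})$.

If $y\le\epsilon$, then $F\le1+\epsilon$, and the first choice is
$[1+O(\epsilon)]\C_*$. If $y>\epsilon$, then $1-1/u$ is bounded away from zero,
and Eq.~(\ref{prop}) gives
\begin{equation}
(\kappa x/V)^2=O(s^3),\qquad(\kappa/V)^2=O(s).
\label{Vlow}
\end{equation}
For $s\le s_0$ the second choice is then bounded by a constant $B$. For $s>s_0$
and $|x-x_0|\ge\eta x/2$ it is $O(1+s/\eta^2)$, which is less than
$\C_*\ge16s^2/3$ once $s_0$ is large. Thus Eq.~(\ref{hardy}) holds for such $f$.

({\it c}) {\em The resonant region.} If all sites are ordinary we are done.
Otherwise $x_0$ lies within a relative distance $\eta/2$ of a site that is not.
By the properties of $\C_*$ we then have $y(x_0)\ge\epsilon/2$ and
$s\equiv s(x_0)\ge s_0/3$. We claim that every $f$ supported in
$|x-x_0|\le2\eta x_0$ obeys
\begin{equation}
Q(f)\ge(1-\epsilon)\lambda\|f\|^2,\qquad\lambda=\frac{2\kappa x_0}{\C_*(x_0)} .
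\label{local}
\end{equation}
Choose units with $\kappa x_0=1$. Then $V^2s^3$ is bounded above and away from
zero, and Eq.~(\ref{cstar}) reads
\begin{equation}
\lambda=\min_{s'>0}\left[\frac1{8x_0^2}
+\frac12\left(\frac1{2s'}-\frac1{2x_0}\right)^2+V^2s'\right],\qquad
\frac1{8s^2}\le\lambda\le\frac3{8s^2}.
\label{lam}
\end{equation}
We may assume $\|f\|=1$ and $Q(f)\le\lambda$, so that $\|E\|$ and $\|E'\|$ are
$O(1/s)$. Within two sites of the support, $r_n=1+O(\eta)$, while $\Delta r_n$
and $\Delta l_n$ equal $[1+O(\eta)]/2x_0$. Put
\begin{equation}
W^2=\tfrac14\sum_n(f_{n+1}-f_{n-1})^2 .
\end{equation}
We will show that $s'=1/4W^2$ acts as a trial value in Eq.~(\ref{lam}).

We first exclude rapid oscillations of $f$. By the definitions of $E$ and $E'$,
\begin{align}
r_n(f_n-f_{n-1})&=(\beta_n-r_n)f_{n-1}-E'_n,\nonumber\\
r_n(f_{n+1}-f_n)&=(\beta_n-r_n)f_n-E_n-\Delta r_nf_{n+1}.
\end{align}
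The two terms containing $\beta_n-r_n$ have the same sign, so neither exceeds
their sum in modulus. Since $x_0\ge s$, this gives
\begin{equation}
\|\Delta f\|\le2W+O(1/s).
\label{osc}
\end{equation}

Next we estimate the noise of the gain. Let $P=-\sum_n\Delta\beta_nf_n^2$, so
that $P^2\le\sum_n(\Delta\beta_n)^2f_n^2=O(s^{-2})$. Summation by parts
eliminates the unknown gain profile:
\begin{align}
P&=\sum_n(f_n-f_{n-1})(U_{n+1}+U_n+E_n+E'_n)\nonumber\\
&=\tfrac12\sum_nr_{n+1}(f_{n+1}-f_{n-1})^2-\tfrac12\sum_n(r_{n+2}-r_n)f_n^2
+O(\|\Delta f\|/s).
\end{align}
With Eq.~(\ref{osc}) this implies $W^2=O(1/s)+O(W/s)$. Hence $W$ and
$\|\Delta f\|$ are $O(s^{-1/2})$, and
\begin{equation}
P=2W^2-\frac1{2x_0}+O(\eta/s)+O(s^{-3/2}).
\label{P}
\end{equation}

It remains to estimate the collisional term. Let $q_n$ be $x-x_0$ clipped to the
interval $[-s^{3/4},s^{3/4}]$, and put $d_n=2V|q_n|$. Then $d_n\le|\delta_n|$ and
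$d_n=O(s^{-3/4})$. Using Eq.~(\ref{dual}) with $d_n$ in place of $\delta$ and
$k=d_n/4$, we get
\begin{equation}
Q_V\ge\sum_nd_n^2\left(\frac12-\frac{R_n}8-\frac{d_n}{16}\right)f_n^2 .
\end{equation}
Now $T_n=r_{n+1}f_n+e_n$, where $e_n=T_n-U_{n+1}+r_{n+1}\Delta f_n$ has
$\|e\|^2=O(1/s)$. Therefore $T_n^2\le[1+O(\eta)]f_n^2+(1+1/\eta)e_n^2$, and
Eq.~(\ref{Rid}) gives
$\sum d_n^2R_nf_n^2\le[2+O(\eta)]\sum d_n^2f_n^2+O(s^{-5/2}/\eta)$. For large
$s_0$ it follows that
\begin{equation}
Q_V\ge[1-O(\eta)]\,V^2\|qf\|^2-O(s^{-5/2}/\eta).
\label{QV}
\end{equation}
In particular $\|qf\|^2=O(s)$, so the weight of $f^2$ at
$|x-x_0|\ge s^{3/4}-1$ is $O(s^{-1/2})$. Moreover
$\sum f_nf_{n+1}=1-\frac12\|\Delta f\|^2$, and $\Delta q_n\ge0$ equals 1 inside
the clipping interval. We obtain the uncertainty relation
\begin{equation}
2W\|qf\|\ge\sum_nq_nf_n(f_{n-1}-f_{n+1})=\sum_n\Delta q_n\,f_nf_{n+1}
\ge1-O(s^{-1/2}).
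\label{unc}
\end{equation}

Finally, $Q\ge\frac12\sum(\Delta l_n)^2f_n^2+\frac12P^2+Q_V$. We insert
Eqs.~(\ref{P}), (\ref{QV}), and (\ref{unc}), and compare with Eq.~(\ref{lam}) at
$s'=1/4W^2$. The result is
\begin{equation}
Q\ge\lambda-O(\eta s^{-2})-O(s^{-5/2}/\eta).
\end{equation}
Choosing first $\eta$ small and then $s_0$ large proves Eq.~(\ref{local}).

({\it d}) {\em Joining the regions.} We use the localization formula familiar
from Schr\"odinger operators \cite{Cyc87}. Choose $J_1,J_2\ge0$ with
$J_1^2+J_2^2=1$ and $|\Delta J_i|=O(1/\eta x_0)$, such that $J_1=1$ for
$|x-x_0|\le\eta x_0$ and $J_1=0$ for $|x-x_0|\ge2\eta x_0$. For any $f\ge0$,
direct expansion gives
\begin{equation}
Q(J_1f)+Q(J_2f)-Q(f)=\sum_nT_nU_{n+1}\sum_{i=1,2}(\Delta J_{i,n})^2 .
\label{ims}
\end{equation}
We have $T_nU_{n+1}\le\frac32U_{n+1}^2+\frac12(T_n-U_{n+1})^2$. Where the $J_i$
vary, Eq.~(\ref{Vlow}) gives $z_{n+1}^{-2}=O(x_0/\eta^2)$. By
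Eq.~(\ref{rough2}), the right-hand side of Eq.~(\ref{ims}) is thus
$O(Q(f)/\eta^4x_0)$, which is below $\epsilon Q(f)$ for large $s_0$.

The function $J_2f$ is supported on ordinary sites, so step ({\it b}) applies to
it. Step ({\it c}) applies to $J_1f$, on whose support
$\lambda\ge[1-O(\epsilon)]\,2\kappa x/\C_*(x)$. Adding the two bounds completes
the proof of Eq.~(\ref{hardy}).

({\it e}) {\em The spectrum.} Let $\bar\Lambda=\sum_np_n\Lambda(n+1)$, and recall
that $\Lambda$ is increasing. For $f\ge0$, Eq.~(\ref{hardy}) and the
Cauchy-Schwarz inequality give
\begin{equation}
\sqrt\kappa\,w^Tf=\sum_n\sqrt{\pi_n}\,l_{n+1}f_n\le\sqrt{\bar\Lambda Q/2}.
\end{equation}
For $v$ we use $\sqrt\kappa\,v_n=(p_{n+1}l_{n+1}\beta_n)^{1/2}$ and
$\beta_nf_n\le l_{n+2}f_{n+1}+|E_n|$ to get
\begin{equation}
\sqrt\kappa\,v^Tf\le\frac12\sum_n\sqrt{p_{n+1}}
\left(l_{n+1}f_n+l_{n+2}f_{n+1}+|E_n|\right)
\le\left(\sqrt{\bar\Lambda/2}+\frac{\sqrt3}2\right)\sqrt Q .
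\end{equation}
These inequalities bound $w^TK^{-1}w$ and $v^TK^{-1}v$. Equation (\ref{dom})
then gives, at every frequency,
\begin{equation}
S(\omega)\le\bar\Lambda+\sqrt{3\bar\Lambda/2}.
\end{equation}
By concavity, $\bar\Lambda\le(1+\epsilon)\C_*(\mu+1)+B$. Furthermore
$\C_*(\mu+1)$ is at most $(1+1/\mu)^2\C_*(\mu)$, and at most $16(\mu+1)^2$. After
a redefinition of $\epsilon$ and $B$, this is Eq.~(\ref{upper}).

\section{The dispersive-gain atom laser}

We now construct a gain that saturates the bound. Let
$\bar n=\lfloor\mu\rfloor-1$, $\N=\kappa\bar n$, $s=s(\bar n)$, and
$\xi_n=n+\frac12-\bar n$. By Eq.~(\ref{prop}), $s\to\infty$ and
$V/\N\le\frac12s^{-3/2}$. We set $\omega=V(2\bar n-1)$, so that
$\delta_n=2V\xi_n$, omit the dephasing terms, and take
\begin{equation}
G=\sum_{n=0}^{2\bar n-1}\beta_ne^{i\Theta_n}|n+1\rangle\langle n|,\qquad
\beta_n^2=\kappa(n+1)e^{-\xi_n/s},
\label{gain}
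\end{equation}
with the phases
\begin{equation}
\Theta_{n+1}-\Theta_n=\varphi_n+\varphi_{n+1},\qquad
\varphi_n=\arctan(\delta_n/R_n).
\label{phases}
\end{equation}
The stationary distribution is $p_n\propto\exp[-(n-\bar n)^2/2s]$ on
$0\le n\le2\bar n$. Its mean is $\bar n$ and its variance is
$s[1+o(1)]\le2\bar n+1$, so that $\langle n^2\rangle\le\mu^2$. Likewise
$\pi_n\propto\exp(-\xi_n^2/2s)$ and $\sum\pi_n\to1$.

The phases (\ref{phases}) make $A$ equivalent to $K$. Indeed, let
$\Phi={\rm diag}(e^{i\varphi_n})$, and let $\Omega$ be the diagonal unitary with
$\Omega_{\bar n}=1$ and $\Omega_{n+1}=\Omega_ne^{-i\varphi_n}$. Since
$\theta_n=e^{-i(\varphi_n+\varphi_{n+1})}$, comparison of matrix elements shows
that $\Phi A=\Omega K\Omega^{-1}$. Hence, exactly,
\begin{equation}
S(\omega)=2\kappa\,{\rm Re}\,(\Omega w)^TK^{-1}(\Omega^{-1}\Phi v).
\label{exact}
\end{equation}

In the central region $|\xi_n|\le s^{2/3}$ we have, uniformly,
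\begin{equation}
R_n=2\N[1+o(1)],\qquad
\Delta\beta_n=\sqrt\N\left[\frac1{2\bar n}-\frac1{2s}+o(1/s)\right],\qquad
\Delta l_n=\frac{\sqrt\N}{2\bar n}[1+o(1)].
\label{core}
\end{equation}
There also $v_n/w_n=e^{-\xi_n/2s}=1+o(1)$, $\varphi_n=O(s^{-5/6})$, and
$\Omega_n=1+O(s^{-1/6})$. Outside this region all the sums that we need are
controlled by
\begin{equation}
\sum_{|\xi_n|>s^{2/3}}(1+|\xi_n|)\,e^{|\xi_n|/s}\pi_n=O(e^{-cs^{1/3}}),\qquad c>0 .
\label{tail}
\end{equation}

Write either of the two vectors in Eq.~(\ref{exact}) as $w+w'$. Then
$\sum_n\pi_n|w'_n/w_n|^2=o(1)$. Equation (\ref{hardy}) and
$\Lambda(2\bar n)=O(\C_*(\bar n))$ give $\kappa\,w'^\dagger K^{-1}w'=o(\C_*)$ and
$\kappa\,w^TK^{-1}w=O(\C_*)$. Consequently
\begin{equation}
S(\omega)=2\kappa\,w^TK^{-1}w+o(\C_*)\ge\frac{2\kappa\,(w^Tf)^2}{Q(f)}+o(\C_*)
\end{equation}
for any real $f\neq0$. We choose $f_n=\sqrt{\pi_n}$, for which $T_n=U_{n+1}$ and
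$(w^Tf)^2=\bar n[1+o(1)]$. In $Q_V$ we bound the coefficient of $f_n^2$ by
$\delta_n^2/2R_n$ in the central region and by $|\delta_n|$ outside. Equations
(\ref{core}) and (\ref{tail}) then yield
\begin{equation}
Q(f)\le\frac\N{8\bar n^2}+\frac\N2\left(\frac1{2s}-\frac1{2\bar n}\right)^2
+\frac{V^2s}\N+o(\N/s^2)=\frac{2\N}{\C_*(\bar n)}[1+o(1)].
\label{three}
\end{equation}
Thus $\C\ge[1-o(1)]\C_*(\mu)$. Together with Eq.~(\ref{upper}), this proves
statement (ii).

The construction has a simple interpretation. Near the operating point
$\Theta_n\simeq V(n-\bar n)^2/\N$, so each injected atom reverses the collisional
shear that accumulates during the mean waiting time $1/\N$. The actual waiting
times are random, and this leaves the last term of Eq.~(\ref{three}). That term
is reduced by squeezing the number variance $s$, at the price of the gain noise
in the second term. The first term is the noise of the output coupler. Two
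limiting cases are of interest.

({\it a}) $\chi\ll\sqrt\mu$. The optimal distribution has Poissonian width, and
$\ell_*\simeq\kappa/4\mu+2V^2/\kappa$. The collisional part is smaller by a
factor $4\mu$ than the value $8V^2\mu/\kappa$ for the standard gain
\cite{Wis01}, and the laser operates at the collision-free limit of
Ref.~\cite{Wis99}.

({\it b}) $\sqrt\mu\ll\chi\ll\mu^2$. The mode is strongly number squeezed, with
$s\simeq(\N/2V)^{2/3}$, and
\begin{equation}
\ell_*\simeq\frac3{4^{1/3}}\,\frac{V^{4/3}}{\N^{1/3}},\qquad
\C_*\simeq\frac13\left(\frac{4\N}V\right)^{4/3}.
\end{equation}
At fixed $V$ and $\kappa$ the line now narrows as $\mu^{-1/3}$, whereas it
broadens in Ref.~\cite{Gol98} and stays constant under feedback.

The ratio $\ell_*/\ell_{\rm fb}$ tends to zero throughout $1\ll\chi\ll\mu^2$.
For the illustrative values $\mu=10^6$ and $\chi=10^3$ of Ref.~\cite{Wis01},
Eq.~(\ref{lstar}) gives $1.46\,\kappa/4\mu$, about 1400 times less than
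Eq.~(\ref{fb}). At the other extreme, Eq.~(\ref{upper}) shows that for
$V\gtrsim\kappa\mu$ no memoryless gain produces a beam with $\C\gg1$.

\section{Regular pumping: the clocked atom laser}

Since the limit (\ref{lstar}) originates in random waiting times, we now let the
pump act only at the times $k\tau$, with $k$ an integer. In between, the mode
evolves under the first two terms of Eq.~(\ref{me}). At each tick, the mode and
the pump undergo an isometry
\begin{equation}
\sum_n|n+1\rangle\langle n|\otimes W_n .
\label{tick}
\end{equation}
The $W_n$ are arbitrary isometries acting on the pump, and they may change from
tick to tick. The pump can therefore retain any classical or quantum record of
its past. Time zero is just after a tick, and the state then is
$\sum_np_n|n\rangle\langle n|\otimes\sigma_n$, with $p_n$ the periodic steady
distribution and $\sigma_n$ any pump states.

The atom number $m(t)$ does not depend on the $W_n$ or on $V$. It counts the
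survivors of the earlier injections, and is thus a sum of independent Bernoulli
variables. Its mean is $\mu=(1-e^{-\kappa\tau})^{-1}$ just after a tick, and lies
between $\mu-1$ and $\mu$ at all times. The flux is
$\N=1/\tau=\kappa\mu[1+o(1)]$.

Put $g(k)=\langle a^\dagger(k\tau)a(0)\rangle/\mu$. {\em As $\mu\to\infty$ with
$V/\kappa\sqrt\mu\to0$, every pump (\ref{tick}) satisfies
\begin{equation}
|g(k)|\le e^{-\ell_ck\tau/2}+o(1),\qquad
\ell_c=\frac\kappa{4\mu}+\frac{V^2}{3\kappa\mu},
\label{clock}
\end{equation}
uniformly in $k\ge0$ and in the pump. Equality holds, again uniformly in $k$, for
$W_n=\exp[iV\tau(n-\mu)^2]$.} The rate $\ell_c$ is that of Eq.~(\ref{lc}).

To derive this, consider Eq.~(\ref{cdot}) between two ticks,
\begin{equation}
\dot c_n=\left[2iVn-\kappa(n+\tfrac12)\right]c_n+\kappa\sqrt{(n+1)(n+2)}\,c_{n+1}.
\label{free}
\end{equation}
If the index falls from $n$ to $n-j$ through losses at times $t_1,\dots,t_j$, its
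time integral over the period is $(n-j)\tau+\sum_it_i$. We integrate over the
loss times. The amplitude for $n\to n-j$ is then its value at $V=0$ multiplied by
\begin{equation}
e^{2iV(n-j)\tau}\zeta^j,\qquad
\zeta=\frac{\int_0^\tau dt\,e^{(2iV-\kappa)t}}{\int_0^\tau dt\,e^{-\kappa t}} .
\label{zeta}
\end{equation}
For $V=0$, Eq.~(\ref{free}) describes a process $n(t)$ that steps down at the
rate $\kappa\sqrt{n(n+1)}$ and loses weight at the rate
$\gamma_n=\frac12(\Delta l_n)^2$. Each tick raises $n(t)$ by one, so the number
of losses in $k$ periods is $k+n(0)-n(k\tau)$. Hence, exactly,
\begin{equation}
g(k)=\frac1\mu\,{\mathbb E}\left[\sqrt{[n(0)+1][n(k\tau)+1]}\;e^{-Y}\,
\zeta^{\,k+n(0)-n(k\tau)}\;\Xi\right],\qquad Y=\int_0^{k\tau}dt\,\gamma_{n(t)},
\label{path}
\end{equation}
where $n(0)+1$ has the distribution $p$.

The factor $\Xi$ collects the phases in Eq.~(\ref{zeta}) and the trace over the
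pump. A tick maps the pump operator $X$ attached to the index $n$ to
$W_nXW_{n+1}^\dagger$. This does not increase the trace norm, so $|\Xi|\le1$. For
the special choice of $W_n$, the phases in each period combine to
$e^{iV\tau(2\mu-1)}$, and $\Xi$ is a phase independent of the path.

We can realize $n(t)$ and $m(t)$ together so that $m-1\le n\le m$ at all times,
starting from $m(0)=n(0)+1$. When $n=m-1$, the rate of $n$ is at most $\kappa m$,
and we let $n$ jump only together with $m$. When $n=m$, it is at least
$\kappa m$, and we let $m$ jump only together with $n$. The variance of $m(t)$ is
at most $\mu$, so the square root in Eq.~(\ref{path}) can be replaced by $\mu$
with an error $O(\mu^{-1/2})$ in $g$. Since $|\zeta|\le1$ and
$|1-\zeta|\le2V\tau$, replacing the power of $\zeta$ by $\zeta^k$ costs at most
\begin{equation}
2V\tau\,{\mathbb E}|n(0)-n(k\tau)|=O(V/\kappa\sqrt\mu)=o(1).
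\end{equation}

By the Chernoff bound, $|m(t)-\mu|>\mu^{2/3}$ has probability
$O(e^{-c\mu^{1/3}})$. As $\gamma_n\le\kappa/2$ and $\gamma_n\sim\kappa/8n$, it
follows that ${\mathbb E}|\gamma_{n(t)}-\kappa/8\mu|=o(\kappa/\mu)$ uniformly in
$t$. Thus $Y/\bar Y\to1$ in mean, with $\bar Y=\kappa k\tau/8\mu$, uniformly in
$k\ge1$. This implies ${\mathbb E}|e^{-Y}-e^{-\bar Y}|\to0$, also uniformly.

Finally, $\zeta$ is the characteristic function, at argument $2V$, of a loss time
that becomes uniform on $[0,\tau]$ and has variance $\tau^2[1+o(1)]/12$. Since
$V\tau\to0$, we have $\ln|\zeta|=-\frac16V^2\tau^2[1+o(1)]$. Therefore
$e^{-\bar Y}|\zeta|^k=e^{-\ell_ck\tau/2}+o(1)$ uniformly in $k$, which proves
Eq.~(\ref{clock}) and its attainment.

The remaining broadening $V^2/3\N$ arises because the pump cannot tell at which
instant within a period an atom left the mode. For
$\sqrt\mu\ll\chi\ll\mu^{3/2}$ the rate $\ell_c$ is far below $\ell_*$, so the
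absence of memory is an essential hypothesis of Eq.~(\ref{upper}).

\section{Outlook}

The growth of the atom laser linewidth with atom number is thus a property of
particular pumps. A gain that reverses the collisional shear restores line
narrowing, with a collisional width proportional to $\mu^{-1/3}$ if the pump has
no memory and to $\mu^{-1}$ if it follows a clock. In each class both the
exponent and the constant are optimal.

These limits refer to a single mode with linear output coupling and a given $V$.
They do not restrict Hamiltonian controls that change $V$ itself, and they do not
apply directly to the three-mode laser of Ref.~\cite{Gol98}, whose pump mode has
a memory and acts at random times. We have also not designed an atomic
realization of the gain (\ref{gain}). It would be of interest to find one, to
include the multimode and thermal noise of Refs.~\cite{Joh07,Lee15}, and to
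determine how collisions modify the Heisenberg limit of Ref.~\cite{Bak21} when
the output coupler is optimized as well.

\end{document}
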